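\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\best}{\mathit{best}}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Subexponential Algorithms for\\ Unordered Tree Edit Distance and Tree Inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{edit distance} of two node-labeled trees is the least cost of turning one into the other by deleting, inserting and relabeling nodes. The \emph{tree inclusion problem} asks whether insertions alone suffice. For unordered trees both problems are NP-hard, and the known exact algorithms take exponential time. We compute the edit distance of two unordered trees with at most $n$ nodes and $\ell$ leaves deterministically in $2^{O(\ell(\log\log\ell)^2/\sqrt{\log\ell})}\poly(n,W)$ time, for arbitrary integer costs up to $W$. The time remains $2^{o(\ell)}\poly(n,W)$ if one tree has arbitrarily many leaves but height $o(\log\ell)$. For tree inclusion with a pattern of degree $d$, we replace the known factor $2^d$ by $2^{o(d)}$ whenever the target has height $o(\log d)$ or each leaf label of the pattern occurs $d^{o(1)}$ times in it. Neither $o(\cdot)$ can be relaxed to $O(\cdot)$ unless the Log-Set Cover Conjecture fails.
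\end{abstract}

\section{Introduction}

The edit distance is the standard way to compare rooted, node-labeled trees. Tree inclusion is its pattern matching version: given a pattern $P$ and a target $T$, find the minimal subtrees of $T$ from which $P$ can be obtained by deleting nodes. Both problems are NP-hard when siblings are unordered~\cite{KM,ZSS}. Work on exact algorithms has therefore aimed at lowering the base of an exponential running time.

Akutsu, Jansson, Li, Takasu and Tamura~\cite{AJLTT} solved unordered tree inclusion in $O^*(2^d)$ time, where $d$ is the degree of $P$. They asked whether the base $2$ can be lowered, and singled out two cases that resisted their methods: trees of height two, and targets in which each leaf label of $P$ occurs four times. Here and below, $O^*(\cdot)$ hides a polynomial in the input size and the largest cost $W$.

Our main contribution is to remove the exponential dependence, both for the edit distance and for a wide range of inclusion instances. We compute the unordered edit distance in time subexponential in the number of leaves, with no restriction on degrees, heights or labels. For inclusion we obtain $O^*(2^{o(d)})$ time when $T$ has height $o(\log d)$, and also when each leaf label of $P$ occurs $d^{o(1)}$ times. This covers both cases above. Finally, we give evidence that these ranges cannot be widened. Table~\ref{tab} lists the results.

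\begin{table}[h!]
\caption{Summary of the results. Here $h(T)$ is the height of $T$, and $\occ$ is the largest number of times that a leaf label of $P$ occurs in $T$. The algorithms are deterministic. The last two rows rule out $O^*(2^{o(d)})$ time under the stated hypothesis, even if $h(P)=1$.}
\label{tab}
\begin{center}\small
\begin{tabular}{l|l|l|l}\hline
Problem & Restriction & Complexity & Result\\ \hline
edit distance & at most $\ell$ leaves per tree & $O^*(2^{O(\ell(\log\log\ell)^2/\sqrt{\log\ell})})$ & Theorem~\ref{thm:size}\\
edit distance & $\ell$ leaves in $T_1$, $h(T_2)=o(\log\ell)$ & $O^*(2^{o(\ell)})$ & Theorem~\ref{thm:height}\\
inclusion & $\occ=d^{o(1)}$ & $O^*(2^{o(d)})$ & Theorem~\ref{thm:size}\\
inclusion & $h(T)=o(\log d)$ & $O^*(2^{o(d)})$ & Theorem~\ref{thm:height}\\
inclusion & $h(T)=O(\log d)$, $\occ=d^{O(1)}$ & hard (Log-Set Cover) & Theorem~\ref{thm:hard}\\
inclusion & none & hard ($\mathrm{FPT}\ne\mathrm{W[1]}$) & Theorem~\ref{thm:hard}\\ \hline
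\end{tabular}
\end{center}
\end{table}

\subsection{Related results}

For ordered trees, both problems have polynomial-time algorithms~\cite{BG,DMRW,KM,Tai}. For unordered trees with $n_1,n_2$ nodes and $\ell_1,\ell_2$ leaves, Shasha et al.~\cite{SWZS} computed the edit distance in $O^*(4^{\ell_1+\ell_2})$ time. Akutsu et al.~\cite{ATFT} obtained $O(1.26^{n_1+n_2})$ time, and $O((1+\varepsilon)^{n_1+n_2})$ time when both the degree and the alphabet are bounded. Under unit costs, distance at most $k$ can be tested in $O^*(2.62^k)$ time~\cite{AFTT}. For inclusion, the $O^*(2^d)$ bound of~\cite{AJLTT} improved the $O^*(4^d)$ bound of Kilpel\"ainen and Mannila~\cite{KM}. The same paper gave $O^*(1.619^d)$ time for distinct leaf labels that occur at most three times, and randomized $O^*(1.883^d)$ time for $h(P)=1$ and $h(T)=2$.

Our results would have contradicted the Exponential Time Hypothesis, which was recently refuted by OpenAI~\cite{OpenAI} and Anthropic~\cite{Anthropic}. Their bounds for 3-SAT do not apply to the direct encoding of our problems, since a mapping between two $n$-node trees takes $\Theta(n\log n)$ bits. Chen, Mao and Zhang~\cite{CMZ} and Koana, Kumabe and Nederlof~\cite{KKN} overcame the same obstacle for Set Cover with small sets. Their work is the closest to ours, and we take two ideas from it.

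First, Section~\ref{sec:sparse} follows the plan of the method of~\cite{OpenAI}, as described and applied to near-linear set families in~\cite{CMZ}: fix a few linear measurements, use a degree bound to select one of several partitions, and take finite differences. Second, the container lemma of Section~\ref{sec:size} and its application to a unique optimum come from~\cite{CMZ}; see also~\cite{KKN}. We prove the versions that we need, so our theorems do not depend on these preprints. For trees of comparable size, our contribution is the reduction that makes these ideas applicable. For a shallow target of unbounded size they do not suffice, and Section~\ref{sec:height} supplies a new argument.

\subsection{Applications}

Unordered tree matching is used for bibliographic records, glycans and web logs~\cite{Mori}. As explained in~\cite{AJLTT}, targets in record matching tend to be shallow and to repeat each label only a few times. Either property alone is enough for our bounds. The largest common subtree problem and inclusion with relabeling costs are special cases of the edit distance, so they are covered as well. The improvements are asymptotic, and we make no claim about practical running times.

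\section{Definitions and notation}\label{sec:def}

Trees and forests are rooted and unordered, and logarithms are binary. We write $T(v)$ for the subtree rooted at $v$. Two nodes are \emph{comparable} if they are equal or one is an ancestor of the other. An \emph{antichain} is a set of pairwise incomparable nodes. Any set of nodes \emph{induces} a forest under the ancestor relation.

A \emph{mapping} between $T_1$ and $T_2$ is a partial bijection between their nodes that preserves the ancestor relation in both directions. We are given costs $del(u)$, $ins(v)$ and $rel(u,v)$ in $\{0,\dots,W\}$. A mapping pays $rel$ for its pairs, $del$ for the unmapped nodes of $T_1$, and $ins$ for the unmapped nodes of $T_2$. The \emph{edit distance} is the least cost of a mapping. For metric costs this is the cost of a cheapest edit sequence~\cite{Tai,ZSS}.

As in~\cite{AJLTT}, $P(u)\subset T(v)$ means that some label-preserving mapping between $P(u)$ and $T(v)$ is defined on all of $P(u)$ and sends $u$ to $v$. We write $P(u)\prec T(v)$ if, in addition, no strict descendant of $v$ has this property. The \emph{inclusion problem} asks for all $v$ with $P\prec T(v)$. We let $d$ be the largest number of children of a node of $P$, and $\occ\ge1$ the largest number of nodes of $T$ carrying the label of any one leaf of $P$. The leaf labels of $P$ need not be distinct.

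Running times are expressed through the functions
\[
f_c(x)=\sqrt{x}\,\log^c(2/x)\quad(0<x\le1),\qquad f_c(x)=1\quad(x>1).
\]
We have $f_c(x)\to0$ as $x\to0$, and changing $x$ by a constant factor changes $f_c(x)$ by at most a constant factor. The parameters $\ell$, $d$ and $p$ are assumed to be at least $4$. Both tree problems will be reduced to the following one.

\begin{definition}
An instance of \emph{antichain matching} consists of a forest $F$ with $p$ nodes, a forest $G$ with $q$ nodes, a set $E\subseteq V(F)\times V(G)$ of \emph{pairs}, and weights $w:E\to\{1,\dots,W\}$. Two pairs \emph{conflict} if their $F$-endpoints or their $G$-endpoints are comparable. A subset of $E$ is \emph{feasible} if no two distinct members conflict. The task is to compute the largest weight of a feasible set.
\end{definition}

We write $u(e)$ for the $F$-endpoint of a pair $e$. To break ties, number the pairs $e_1,e_2,\dots$ and put $w^*(e_i)=w(e_i)+2^{-i}$. Distinct sets have distinct $w^*$-weights. We denote the feasible set of largest $w^*$-weight by $M^*$. It is also optimal for $w$.

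\begin{proposition}\label{prop:red}
The following reductions take polynomial time and make polynomially many calls to antichain matching.
\begin{itemize}
\item[(1)] If $T_1$ and $T_2$ have at most $n$ nodes, and at most $\ell_1$ and $\ell_2$ leaves, their edit distance reduces to instances with $p=2\ell_1$, $q\le2\ell_2$, $h(G)\le h(T_2)$ and weights at most $2nW$.
\item[(2)] Tree inclusion reduces to instances with $p=d$, $q\le\occ\cdot d$, $h(G)\le h(T)$ and unit weights.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Let the \emph{gain} of $(u,v)$ be $del(u)+ins(v)-rel(u,v)$. A mapping has least cost exactly when it has largest total gain. Let $S(u,v)$ be the largest gain of a mapping between $T_1(u)$ and $T_2(v)$ that contains $(u,v)$.

The topmost pairs of a mapping between two forests form a feasible set, and every other pair lies below exactly one of them. Conversely, mappings chosen independently below the pairs of a feasible set combine into a mapping. Hence $S(u,v)$ is the gain of $(u,v)$ plus the optimum of antichain matching on $T_1(u)-u$ and $T_2(v)-v$ with weights $S$, omitting pairs of nonpositive weight. We compute these values bottom-up and finish with a call on $T_1$ and $T_2$.

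In each call, contract every edge whose upper end has only one child. Nodes merged in this way are comparable with each other and with the same other nodes. So it suffices to keep the heaviest pair between any two contracted nodes. The forests now have fewer than $2\ell_1$ and $2\ell_2$ nodes, and we pad $F$ with isolated nodes.

(2) We determine the relation $\prec$ bottom-up. We have $P(u)\subset T(v)$ if and only if the labels of $u$ and $v$ agree and the children $u_i$ of $u$ can be assigned pairwise incomparable strict descendants $v_i$ of $v$ with $P(u_i)\subset T(v_i)$. Moving each $v_i$ down, we may require $P(u_i)\prec T(v_i)$; this is Proposition~1 of~\cite{AJLTT}. Let $F$ consist of the children of $u$ as isolated nodes, padded to $d$ nodes. Let $E$ consist of the pairs $(u_i,v')$ with $v'$ strictly below $v$ and $P(u_i)\prec T(v')$, and let $G$ be induced by their endpoints. The assignment exists if and only if the optimum equals the number of children of $u$.

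The partners $v'$ of $u_i$ form an antichain, and each $T(v')$ contains the label of a fixed leaf of $P(u_i)$. Thus $u_i$ has at most $\occ$ partners.
\end{proof}

The next bound is a weighted form of the algorithm of~\cite{AJLTT}.

\begin{proposition}\label{prop:base}
Antichain matching can be solved in $O^*(2^p)$ time.
\end{proposition}

\begin{proof}
List $G$ in preorder. For each $X\subseteq V(F)$ and each position $i$, compute the best weight of a matching of $X$ onto an antichain of nodes at positions $i$ or later. The $i$th node is either skipped, or matched to a member of $X$, in which case we jump past its subtree. Finally, maximize over the antichains $X$.
\end{proof}

To prove a bound $O^*(2^{O(pf_c(x))})$, we may therefore assume that $x$ is below any fixed positive constant. We will always have $x\ge1/\log p$, so this also makes $p$ as large as needed. To \emph{guess} an object means to try all possibilities for it.

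\section{A subexponential algorithm for the case of few pairs}\label{sec:sparse}

In this section $|E|\le\Delta p$, where $\Delta\ge1$. We put $\mu=\log(\Delta\log p)/\log p$ and assume that $\mu$ is small. In particular, $\Delta\le p$.

We first cut the instance into pieces. Call a node of $F$ \emph{frequent} if it lies in more than $\Delta\sqrt p$ pairs. There are at most $\sqrt p$ such nodes. Let $U$ be the set of the other nodes of $F$. List $U$ in preorder and cut the list greedily into \emph{$F$-pieces}, each having at most $\sqrt p$ nodes and at most $\Delta\sqrt p$ incident pairs. List $E$ by the preorder of the $G$-endpoints and cut this list greedily into \emph{$G$-pieces} of at most $\Delta\sqrt p$ pairs. Any two consecutive pieces together exceed one of their limits, so there are $O(\sqrt p)$ pieces.

\begin{lemma}\label{lem:pieces}
At the cost of a factor $2^{O(\sqrt p\log p)}$ in the running time, we may assume that every pair has its $F$-endpoint in $U$, that comparable $F$-endpoints of pairs lie in the same $F$-piece, and that pairs with comparable $G$-endpoints lie in the same $G$-piece.
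\end{lemma}

\begin{proof}
Guess the feasible set $M_0$ consisting of the pairs of $M^*$ at frequent nodes and the last pair of $M^*$ in each piece of either kind. It has $O(\sqrt p)$ members. Keep a pair only if its $F$-endpoint is in $U$, it conflicts with no member of $M_0$, and it precedes a member of $M_0$ both in its $F$-piece and in its $G$-piece. Any feasible set of kept pairs remains feasible when $M_0$ is added. For the correct guess, all of $M^*\setminus M_0$ is kept.

Suppose that two kept pairs lie in different pieces of the same kind, and let $a,a'$ be their endpoints on that side, with $a$ from the earlier piece. An endpoint $a_0$ of a member of $M_0$ lies weakly between $a$ and $a'$ in preorder. If $a$ and $a'$ were comparable, then $a_0$ would lie in the subtree of $a$, and the first pair would not have been kept.
\end{proof}

Next, we give addresses to the pieces. Put
\[
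b=\lceil\log(1/\mu)\rceil,\qquad Q=\Big\lfloor\frac{\log p}{16b}\Big\rfloor,\qquad K=2^{bQ}\le p^{1/16},\qquad R=\Big\lceil\sqrt{2Q\ln(4\Delta\log^2p)}\Big\rceil .
\]
Since $b\le\log\log p+1$, we have $Q=\Theta((\log p)/b)$ and hence $R/Q=O(\sqrt{b\mu})$. An \emph{address} is an element of $\Omega=(\mathbb F_2^b)^Q$, viewed as $Q$ \emph{blocks} of $b$ bits. A node $u\in U$ inherits the address $g(u)$ of its $F$-piece, and a pair $e$ inherits the address $g(e)$ of its $G$-piece. We write $g_j$ for the $j$th block.

\begin{lemma}\label{lem:addr}
In $2^{O(\sqrt p\log p)}$ time we can choose addresses such that, for all $a,a'\in\Omega$, at most $2p/K$ nodes $u$ have $g(u)=a$, and at most $2\Delta p/K^2$ pairs $e$ have $g(e)=a$ and $g(u(e))=a'$.
\end{lemma}

\begin{proof}
Give the pieces independent uniform addresses. The first count has mean at most $p/K$ and variance at most $p^{3/2}$. The second has mean at most $\Delta p/K^2$. Its variance is at most $2\Delta^2p^{3/2}$, because each pair shares a piece with at most $2\Delta\sqrt p$ pairs. By Chebyshev's inequality, some bound fails with probability at most $(K^3+2K^6)/\sqrt p<1$. We find a good assignment by trying all $K^{O(\sqrt p)}$ of them.
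\end{proof}

Introduce a variable $x_u$ for each $u\in U$. The next lemma says that, once a few linear measurements of $x$ are known, each pair $e$ can recover $x_{u(e)}$ from variables whose addresses are close to its own. The proof interpolates parity on the middle layers of the cube, as in the non-rigidity results of Alman and Williams~\cite{AW}; compare also~\cite{DE}.

\begin{lemma}\label{lem:local}
In polynomial time we can compute a linear map $\sigma:\mathbb Z^U\to\mathbb Z^r$ with $r\le p/\log^2p$, rational linear forms $c_e$, and rational numbers $S_{e,u}$ such that
\[
x_{u(e)}=c_e(\sigma(x))+\sum_{u\in U}S_{e,u}\,x_u\qquad\text{for all }e\in E .
\]
Moreover, $S_{e,u}=0$ if $g(e)$ and $g(u)$ differ in more than $R$ blocks, and $\sigma$ maps $\{0,1\}^U$ into $\{-K,\dots,K\}^r$.
\end{lemma}

\begin{proof}
For $a\in\Omega$, let $\mathsf T_a$ act on functions $\varphi:\Omega\to\mathbb Q$ by $(\mathsf T_a\varphi)(a')=\varphi(a'+a)$. Fix $a$. Let $a^{(j)}$ agree with $a$ in block $j$ and be zero elsewhere, and put $\mathsf D=\sum_{j=1}^Q(I-\mathsf T_{a^{(j)}})/2$.

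For $\xi\in\Omega$, let $N(\xi)$ be the number of $j$ with $\langle a^{(j)},\xi\rangle=1$. The character $\chi_\xi(a')=(-1)^{\langle a',\xi\rangle}$ is an eigenvector of $\mathsf D$ with eigenvalue $N(\xi)$, and of $\mathsf T_a$ with eigenvalue $(-1)^{N(\xi)}$. For uniform $\xi$, the number $N(\xi)$ is a sum of $Q_a\le Q$ independent fair bits, where $Q_a$ counts the nonzero blocks of $a$. By Hoeffding's inequality, the set $\Xi_a=\{\xi:|N(\xi)-Q_a/2|>R/2\}$ has size at most
\[
2K\exp(-R^2/(2Q))\le K/(2\Delta\log^2p).
\]
Let $\pi$ be a polynomial of degree at most $R$ with $\pi(i)=(-1)^i$ for all integers $i$ within $R/2$ of $Q_a/2$. With $\hat\varphi(\xi)=\sum_{a'}\chi_\xi(a')\varphi(a')$, Fourier inversion gives
\begin{equation}\label{eq:shift}
\mathsf T_a\varphi=\pi(\mathsf D)\varphi+\frac1K\sum_{\xi\in\Xi_a}\big((-1)^{N(\xi)}-\pi(N(\xi))\big)\hat\varphi(\xi)\chi_\xi .
\end{equation}
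The operator $\pi(\mathsf D)$ is a linear combination of translations that change at most $R$ blocks.

By Lemma~\ref{lem:addr}, the pairs with $g(e)+g(u(e))=a$ can be divided into at most $2\Delta p/K^2$ \emph{bundles}, each containing at most one pair of each address. For each bundle, define $\varphi(g(u(e)))=x_{u(e)}$ for its pairs $e$, and let $\varphi$ be zero elsewhere. Then $x_{u(e)}=(\mathsf T_a\varphi)(g(e))$.

Let the coordinates of $\sigma(x)$ be the values $\hat\varphi(\xi)$, over all $a$, all bundles for $a$, and all $\xi\in\Xi_a$. Each is a signed sum of at most $K$ variables. Their number is at most $K\cdot(2\Delta p/K^2)\cdot K/(2\Delta\log^2p)=p/\log^2p$. Evaluating~\eqref{eq:shift} at $g(e)$ gives the claimed identity.
\end{proof}

\begin{lemma}\label{lem:sparse}
Antichain matching with $|E|\le\Delta p$ can be solved in $O^*(2^{O(pf_{3/2}(\mu))})$ time.
\end{lemma}

\begin{proof}
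For each $k\le p$ we compute $Z(z)=\sum_Mz^{w(M)}$, summed over the feasible sets $M$ of size $k$. The largest degree that occurs is the optimum.

Let $\mathcal X$ be the family of subsets of $U$ that meet every $F$-piece in an antichain. Let $\mathcal A$ be the family of subsets of $E$ in which no two pairs of the same $G$-piece have comparable $G$-endpoints. By Lemma~\ref{lem:pieces}, $M$ is feasible if and only if $M\in\mathcal A$ and its $F$-endpoints are distinct and form a member of $\mathcal X$. For variables $\nu=(\nu_e)_{e\in E}$, put
\[
\Phi(\nu)=\sum_{A\in\mathcal A,\ |A|=k}z^{w(A)}\prod_{e\in A}\nu_e .
\]
Writing $\one_Y$ for the indicator vector of $Y$, we have
\begin{equation}\label{eq:ie}
Z=\sum_{X\in\mathcal X,\ |X|=k}\ \sum_{Y\subseteq X}(-1)^{|X\setminus Y|}\,\Phi\big((\one_Y(u(e)))_{e\in E}\big).
\end{equation}
Indeed, a set $A$ survives the inner sum exactly when its set of $F$-endpoints is $X$, and then these endpoints are distinct because $|A|=|X|$.

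\emph{Selecting a block.} Introduce variables $y_1,\dots,y_Q$, and for $s\in\mathbb Z^r$ put
\[
\nu_e(x,s)=c_e(s)+\sum_{u\in U}S_{e,u}\,x_u\prod_{j:\,g_j(e)\ne g_j(u)}y_j .
\]
Let $\tilde Z(y,z)$ be the right side of~\eqref{eq:ie} with $\Phi$ evaluated at $\nu(\one_Y,\sigma(\one_Y))$. By Lemma~\ref{lem:local}, setting every $y_j=1$ recovers $Z$, and $\tilde Z$ has total degree at most $kR$ in $y$. So in every monomial of $\tilde Z$, some $y_j$ has exponent at most $t=\lfloor pR/Q\rfloor$. It therefore suffices to compute $\tilde Z$ modulo $y_j^{t+1}$ for each $j$. Fix $j$ and work modulo $y_j^{t+1}$.

\emph{Separating the groups.} Define $\nu_e(x,x',s)$ from $\nu_e(x,s)$ by replacing $x_u$ with a new variable $x'_u$ whenever $g_j(e)\ne g_j(u)$. Every occurrence of $x'_u$ carries a factor $y_j$, so $\Phi(\nu(x,x',s))$ has degree at most $t$ in $x'$. By M\"obius inversion, every polynomial $\psi$ of degree at most $t$ satisfies
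\[
\psi(\one_Y)=\sum_{B\subseteq Y,\ |B|\le t}\ \sum_{B'\subseteq B}(-1)^{|B\setminus B'|}\psi(\one_{B'}).
\]
Applying this in $x'$ gives $\tilde Z=\sum_{s,B,B'}(-1)^{|B\setminus B'|}\Gamma(s,B,B')$. Here $s\in\{-K,\dots,K\}^r$, $B'\subseteq B\subseteq U$, $|B|\le t$, and
\[
\Gamma(s,B,B')=\sum_{X\in\mathcal X,\ |X|=k}\ \sum_{\substack{B\subseteq Y\subseteq X\\ \sigma(\one_Y)=s}}(-1)^{|X\setminus Y|}\,\Phi\big(\nu(\one_Y,\one_{B'},s)\big).
\]

For $i\in\mathbb F_2^b$, let $U_i$ and $E_i$ consist of the nodes and the pairs whose $j$th block is $i$. These sets are unions of pieces, and $|U_i|\le2p/2^b\le2\mu p$ by Lemma~\ref{lem:addr}. For fixed $s$ and $B'$ and for $e\in E_i$, the value $\nu_e(\one_Y,\one_{B'},s)$ depends only on $Y\cap U_i$. Take new variables $\alpha$, $\beta$ and $\zeta=(\zeta_1,\dots,\zeta_r)$. Since $\sigma$ is linear, $\Gamma(s,B,B')$ is the coefficient of $\alpha^k\beta^k\zeta^s$ in the Laurent polynomial
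\[
\prod_{i\in\mathbb F_2^b}\Bigg(\sum_{\substack{X\in\mathcal X,\ X\subseteq U_i\\ B\cap U_i\subseteq Y\subseteq X}}(-1)^{|X\setminus Y|}\alpha^{|X|}\zeta^{\sigma(\one_Y)}\sum_{A\in\mathcal A,\ A\subseteq E_i}\ \prod_{e\in A}\beta z^{w(e)}\nu_e(\one_Y,\one_{B'},s)\Bigg).
\]

\emph{Running time.} In each factor we enumerate the at most $3^{2\mu p}$ choices of $(X,Y)$. The sum over $A$ is a product over the $G$-pieces in $E_i$. For one piece it is computed bottom-up in $G$: the value at a node is the sum of the terms of the piece's pairs at that node, plus the product of the values at its children. The values at the roots are then multiplied.

We discard powers of $\beta$ above $k$. Every polynomial then has at most
\[
(p+1)^Q(2K+1)^r\poly(p,W)=2^{O(p/\log p)}\poly(W)
\]
terms, with rational coefficients of polynomial bit length. There are $2^{O(p/\log p)}$ choices of $s$ and at most $(2\mathrm ep/t)^t$ choices of $(B,B')$. Since $t=O(p\sqrt{b\mu})$, the last number is $2^{O(pf_{3/2}(\mu))}$. All other factors are $O^*(2^{O(\mu p)})$.
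\end{proof}

\section{A subexponential algorithm for the edit distance}\label{sec:size}

Even if $q=p$, there may be $p^2$ pairs. We reduce their number with the following container lemma, a variant of~\cite[Lemma~3.4]{CMZ}.

\begin{lemma}\label{lem:cont}
Let $s,\theta\ge1$ be integers, and let $\mathcal M$ be a family of fewer than $\theta^s$ subsets of a set $E$, each of size $s$. In time polynomial in $2^s|\mathcal M|$ and $|E|$, we can list at most $2^s|\mathcal M|$ \emph{containers} $C\subseteq E$, each of size at most $s\theta$, with the following property. Every $M\subseteq E$ with $|M|\ge s$, all of whose $s$-subsets belong to $\mathcal M$, lies in a container.
\end{lemma}

\begin{proof}
Let $N(S)$ be the number of members of $\mathcal M$ that contain $S$. For every proper subset $S$ of a member of $\mathcal M$, output
\[
C(S)=S\cup\{e\notin S:N(S\cup\{e\})>N(S)/\theta\}.
\]
Since $\sum_{e\notin S}N(S\cup\{e\})=(s-|S|)N(S)$, we have $|C(S)|\le s\theta$.

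Given $M$, choose $S\subseteq M$ maximal subject to $|S|\le s$ and $N(S)<\theta^{s-|S|}$. The empty set satisfies these conditions. An $s$-subset of $M$ has $N=1$, so $|S|<s$. For each $e\in M\setminus S$, maximality gives $N(S\cup\{e\})\ge\theta^{s-|S|-1}>N(S)/\theta$. Thus $M\subseteq C(S)$.
\end{proof}

\begin{lemma}\label{lem:size}
Let $q\le\kappa p$ with $\kappa\ge1$, and put $\lambda=\log(\kappa\log p)/\log p$. Then antichain matching can be solved in $O^*(2^{O(pf_{3/2}(\lambda))})$ time.
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is small, so $|E|\le p^3$. Put $s=\lceil p/\log^2p\rceil$. There are $2^{O(p/\log p)}$ subsets of $E$ of size at most $s$. Trying all of them handles the case $|M^*|<s$.

Let $\mathcal M$ consist of the matchings of $s$ pairs that have the largest $w^*$-weight among all matchings in $E$ with the same endpoints. We find it by the same enumeration. A member is determined by its endpoints, so
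\[
|\mathcal M|\le(\mathrm ep/s)^s(\mathrm e\kappa p/s)^s<\theta^s\qquad\text{for }\theta=\lceil8\kappa\log^4p\rceil .
\]
Every $s$-subset of $M^*$ belongs to $\mathcal M$, since rematching the same endpoints preserves feasibility. By Lemma~\ref{lem:cont}, $M^*$ lies in one of $2^{O(p/\log p)}$ containers of size $O(\kappa p\log^2p)$. We apply Lemma~\ref{lem:sparse} to each container, with the weights $w$ and $\mu=\Theta(\lambda)$, and return the largest value.
\end{proof}

Combining Proposition~\ref{prop:red} with Lemma~\ref{lem:size}, for $\kappa=1$ and for $\kappa=\occ$, gives our first main theorem.

\begin{theorem}\label{thm:size}
The edit distance of two unordered trees with at most $\ell$ leaves each can be computed in $O^*(2^{O(\ell(\log\log\ell)^2/\sqrt{\log\ell})})$ time. Unordered tree inclusion can be solved in $O^*(2^{O(df_{3/2}(\lambda))})$ time, where $\lambda=\log(\occ\cdot\log d)/\log d$. The latter bound is $O^*(2^{o(d)})$ if $\occ=d^{o(1)}$.
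\end{theorem}

\section{A subexponential algorithm for the case of low height}\label{sec:height}

We now allow $G$ to be arbitrarily large, and assume only that each root-to-leaf path has at most $h$ nodes, where $h\ge1$. Put $\lambda=(h+\log\log p)/\log p$ and assume that $\lambda$ is small. Our aim is to confine the $G$-endpoints of $M^*$ to few nodes, so that Lemma~\ref{lem:size} applies.

Add a root $\rho$ above the roots of $G$. Let $Y$ be the set of $G$-endpoints of $M^*$, which we may assume nonempty, and write $y(u)$ for the partner of a matched node $u$. A node of $G$ is
\begin{itemize}
\item \emph{used} if its subtree contains a node of $Y$;
\item \emph{open} if it is a strict ancestor of a node of $Y$;
\item \emph{free} if it is comparable with no node of $Y$.
\end{itemize}
Since $Y$ is an antichain, the subtree of an unused child of an open node consists of free nodes. Let $\delta(a)$ be the number of used children of an open node $a$. The used nodes form a tree with leaf set $Y$. Hence, for every node $c$,
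\begin{equation}\label{eq:deg}
\sum_{\text{open }a\text{ in }G(c)}(\delta(a)-1)\le|Y\cap G(c)| .
\end{equation}

For $u\in V(F)$, let $\best_u(c)$ be the largest $w^*(u,v)$ over the pairs $(u,v)\in E$ with $v\in G(c)$, or $0$ if there is none. Sort the children of each node by decreasing $\best_u$, breaking ties in a fixed way. Let $\rank_u(c)\ge1$ be the position of $c$ among its siblings.

\begin{lemma}\label{lem:rank}
Let $u$ be matched in $M^*$.
\begin{itemize}
\item[(1)] If $(u,v)\in E$ and $v$ is free, then $w^*(u,v)<w^*(u,y(u))$.
\item[(2)] If $y(u)\in G(c)$ and $a$ is the parent of $c$, then $\rank_u(c)\le\delta(a)$.
\end{itemize}
\end{lemma}

\begin{proof}
Replacing $(u,y(u))$ with $(u,v)$ preserves feasibility, which proves (1). A sibling $c'$ that precedes $c$ has $\best_u(c')\ge\best_u(c)\ge w^*(u,y(u))$. By (1), its subtree does not consist of free nodes, so $c'$ is used. Since $c$ is used too, (2) follows.
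\end{proof}

By part (2), each node of $Y$ is specified by a node of $F$ and at most $h$ ranks, each at most $p$. There are at most $p^{h+2}$ such specifications. Thus
\begin{equation}\label{eq:guess}
\text{any $O(p/\log^2p)$ nodes of $Y$ can be guessed among $2^{O(\lambda p)}$ possibilities.}
\end{equation}
The next lemma uses guesses of this total size to shorten the specification of every other node of $Y$.

\begin{lemma}\label{lem:height}
In $O^*(2^{O(\lambda p)})$ time we can list subsets of $V(G)$, each of size $p^{1+O(\lambda\log(1/\lambda))}$, one of which contains $Y$.
\end{lemma}

\begin{proof}
Put $L=\lceil(\log p)/\lambda\rceil\le\log^2p$ and $D=\log^6p$.

\emph{Step 1: heavy nodes.} Call a node other than $\rho$ \emph{heavy} if its subtree contains more than $L$ nodes of $Y$. Heavy nodes are open. We show that the set of heavy nodes can be guessed among $2^{O(\lambda p)}$ possibilities.

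The minimal heavy nodes are pairwise incomparable, so there are at most $m=\lfloor p/L\rfloor$ of them. Take them in any order, and give each one the path formed by itself and its heavy ancestors that have not been assigned before. These paths partition the heavy nodes. The parent of the top node of a path is $\rho$ or lies on an earlier path.

For each path choose $u$ with $y(u)$ below its bottom node. Record the parent of its top node, the node $u$, the length of the path, and $\rank_u$ of its top node. Each item has at most $p+1$ possible values, since $hm\le p$. This gives $p^{O(m)}=2^{O(\lambda p)}$ possibilities over all paths.

It remains to record $\rank_u$ for the other nodes of each path. There are at most $hm\le\lambda^2p$ such nodes in total, and they have distinct parents. By Lemma~\ref{lem:rank}(2) and~\eqref{eq:deg}, their ranks, each decreased by one, sum to at most $p$. So the number of possibilities is at most $\binom{p+hm}{hm}=2^{O(\lambda^2\log(1/\lambda)p)}=2^{O(\lambda p)}$.

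\emph{Step 2: few branches.} A \emph{branch} is a subtree $G(c)$ such that $c$ is not heavy and its parent is heavy or $\rho$. We call it used if $c$ is used. The branches are disjoint, they cover $Y$, and each contains at most $L$ nodes of $Y$.

Process the nodes $u$ of $F$ in a fixed order. Each one \emph{claims} the $\lceil\log^2p\rceil$ still unclaimed branches with the largest $\best_u$, or all of them if fewer remain. Suppose that $y(u)$ lies in a branch that is never claimed. Then $u$ claimed $\lceil\log^2p\rceil$ branches with $\best_u\ge w^*(u,y(u))$, and all of them are used by Lemma~\ref{lem:rank}(1). At most $p$ branches are used and none is claimed twice. Hence at most $p/\log^2p$ nodes of $Y$ lie in unclaimed branches. We guess them by~\eqref{eq:guess}.

\emph{Step 3: thresholds.} This step uses a sampling argument in the style of~\cite{Clarkson,KKT}. Sample each used branch independently with probability $\varepsilon=1/\log^2p$. For $u\in V(F)$, let $\tau_u$ be the largest $w^*(u,v)$ over the pairs whose node $v$ is free and lies in a sampled branch, or $0$ if there is none. Call a pair $(u,v)$ \emph{alive} if $w^*(u,v)>\tau_u$. All pairs of $M^*$ are alive by Lemma~\ref{lem:rank}(1).

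Let the \emph{demand} of a used branch be the number of nodes $u$ that have an alive pair at a free node of the branch. For a fixed $u$, consider the used branches in which $u$ has a pair at a free node, sorted by decreasing weight of the best such pair. The node $u$ contributes only to the branches before the first sampled one, and their expected number is at most $1/\varepsilon$. So the expected total demand is at most $p/\varepsilon$. The expected number of nodes of $Y$ in sampled branches is at most $\varepsilon p$. By Markov's inequality, some sample exceeds neither bound by more than a factor of three. Fix such a sample.

We guess the nodes of $Y$ in sampled branches by~\eqref{eq:guess}. They determine the sampled branches and the free nodes in them, and hence all thresholds. Call a used branch \emph{crowded} if its demand exceeds $D$. There are at most $3p/\log^4p$ crowded branches. They contain at most $3p/\log^2p$ nodes of $Y$, which we also guess.

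\emph{Step 4: short specifications.} For a node $a$, let $A(a)$ be the set of nodes of $F$ that have an alive pair in $G(a)$. Call $a$ \emph{rich} if $|A(a)|>D$, and \emph{poor} otherwise. These notions can be computed from the guesses.

Let $y(u)$ lie in a branch that is claimed and not crowded, and let $a_0,\dots,a_j=y(u)$ be the path to it from the root of the branch. The nodes $a_0,\dots,a_{j-1}$ are open. The subtrees of their unused children are free, so for each $i<j$,
\begin{equation}\label{eq:demand}
\Big|\bigcup\{A(c):c\text{ is an unused child of }a_i\}\Big|\le D .
\end{equation}
In particular, every rich child of $a_i$ is used. If $a_{i+1}$ is rich, we can therefore specify it by its index among the rich children of $a_i$, which is at most $\delta(a_i)$.

If the path has a poor node, let $a_k$ be the first one. Since $(u,y(u))$ is alive, $u\in A(a_k)$. If $k=0$, then $u$ lies in the set $A(a_0)$ of size at most $D$. If $k>0$, then $u$ lies in the union of the sets $A(c)$ over the poor children $c$ of $a_{k-1}$. At most $L$ of these children are used, so by~\eqref{eq:demand} the union has size at most $(L+1)D$. In either case we specify $u$ by its index in a set that is already determined. From then on we specify each $a_{i+1}$ by $\rank_u(a_{i+1})\le\delta(a_i)$.

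Altogether, $y(u)$ is specified by a claimed branch, the numbers $j$ and $k$ (or the absence of $k$), an index at most $(L+1)D$, and $j\le h$ positive integers. By~\eqref{eq:deg}, these integers, each decreased by one, sum to at most $L$. The number of specifications is thus at most
\[
p\cdot(\log p)^{O(1)}\binom{L+h}{h}=p^{1+O(\lambda\log(1/\lambda))},
\]
where we used $h+\log\log p=\lambda\log p$ and $L\le2(\log p)/\lambda$.

For each of the $2^{O(\lambda p)}$ combinations of guesses, we output the guessed nodes of $Y$ together with all nodes obtained by decoding such a specification. The size bound holds for every combination, and for the correct one the output contains $Y$.
\end{proof}

\begin{theorem}\label{thm:height}
If $T_1$ has at most $\ell$ leaves, the edit distance of $T_1$ and $T_2$ can be computed in $O^*(2^{O(\ell f_2(\lambda))})$ time, where $\lambda=(h(T_2)+\log\log\ell)/\log\ell$. Unordered tree inclusion can be solved in $O^*(2^{O(df_2(\lambda))})$ time, where $\lambda=(h(T)+\log\log d)/\log d$. These bounds are $O^*(2^{o(\ell)})$ if $h(T_2)=o(\log\ell)$, and $O^*(2^{o(d)})$ if $h(T)=o(\log d)$.
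\end{theorem}

\begin{proof}
Consider a call made by Proposition~\ref{prop:red}, and let $h$ be one more than the height of $T_2$ or $T$. The parameter $\lambda$ of this section then agrees with that of the theorem up to a constant factor. For each set listed by Lemma~\ref{lem:height}, restrict the instance to the forest that it induces, and apply Lemma~\ref{lem:size} with $\kappa=p^{O(\lambda\log(1/\lambda))}$. The largest value found is the optimum. The running time follows from $f_{3/2}(\lambda\log(1/\lambda))=O(f_2(\lambda))$.
\end{proof}

\section{Hardness of the case of logarithmic height}\label{sec:hard}

The \emph{Log-Set Cover Conjecture} of Krauthgamer and Trabelsi~\cite{KT} states that for every $\varepsilon>0$, Set Cover with $N$ elements and sets of size $O(\varepsilon^{-1}\log N)$ cannot be solved in $O^*(2^{(1-\varepsilon)N})$ time. The recent algorithms for smaller sets leave it open~\cite{CMZ}. We connect it to tree inclusion through the following gadget, which selects one of $2^b$ sets using $b$ pattern leaves.

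\begin{lemma}\label{lem:gadget}
Let $\mathcal F_1,\dots,\mathcal F_t$ be nonempty families of at most $2^b$ subsets of a nonempty set $U$, where $b\ge1$. We can construct a pattern $P$ of height $1$ and degree $|U|+tb$, and a target $T$ of height at most $b+1$ with $O(t2^b|U|)$ nodes, such that $P$ is included in $T$ if and only if $U$ can be covered by choosing one set from each family.
\end{lemma}

\begin{proof}
The roots of $P$ and $T$ get a label that is used nowhere else. The leaves of $P$ are labeled by the elements of $U$ and by the symbols $(i,j)$ for $1\le i\le t$ and $1\le j\le b$. The target consists of $t$ complete binary trees of height $b$ with a common root. In the $i$th tree, all nodes at depth $j\ge1$ have label $(i,j)$. We assign the members of $\mathcal F_i$ to its $2^b$ bottom nodes, repeating members if needed. Each bottom node gets one child for each element of its set, labeled by that element.

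An inclusion chooses pairwise incomparable nodes at depths $1,\dots,b$ of the $i$th tree. Their subtrees contain $2^{b-1}+\dots+1=2^b-1$ bottom nodes. So only one bottom node of this tree can supply elements of $U$, and the $t$ remaining bottom nodes give a cover. Conversely, given a cover, map the symbols $(i,j)$ to the siblings of the nodes on the path to the chosen bottom node, and map each element below a chosen set that contains it.
\end{proof}

Part (2) of the next theorem is an analogue of a known statement for Set Cover~\cite{Wone}.

\begin{theorem}\label{thm:hard}
Consider unordered tree inclusion with $h(P)=1$.
\begin{itemize}
\item[(1)] Suppose that for every constant $C$, instances with $h(T)\le C\log d$ and $|V(T)|\le d^C$ can be solved in $2^{o(d)}$ time. Then the Log-Set Cover Conjecture is false.
\item[(2)] Suppose that all instances can be solved in $O^*(2^{d/\omega(d)})$ time, for some computable, nondecreasing and unbounded function $\omega\ge1$. Then $\mathrm{FPT}=\mathrm{W[1]}$.
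\end{itemize}
\end{theorem}

\begin{proof}
(1) Fix constants $c\ge1$ and $0<\eta<1/2$. Consider a Set Cover instance whose sets have size at most $k=\lceil c\log N\rceil$ and together cover the universe $U$, where $N=|U|$ is large. A \emph{part} is a subset of $U$ of size at least $k$ and less than $3k$. Its \emph{cost} is the least number of sets that cover it, which dynamic programming finds in polynomial time. There are $2^{o(N)}$ parts.

Make the sets of an optimal cover disjoint and merge them greedily into parts. This shows that the optimum equals the least total cost of a partition of $U$ into parts. Break ties between families of parts as in Section~\ref{sec:def}, and let $M$ be the cheapest partition. Then $N/(3k)<|M|\le N/k$, and every subfamily of $M$ is the cheapest partition of its union.

Put $s=\lfloor\eta N/(3k)\rfloor$. By dynamic programming, compute the cheapest partition, if any, of every subset of $U$ of size at most $\eta N$. Let $\mathcal M$ consist of those with exactly $s$ parts. Then $|\mathcal M|\le2^{H(\eta)N}$, where $H$ is the binary entropy function, and $\mathcal M$ contains every $s$-subset of $M$. Lemma~\ref{lem:cont} applies with $\theta=2^{O(k)}=N^{O(1)}$, where the exponents depend on $c$ and $\eta$. So $M$ lies in one of $2^{H(\eta)N+o(N)}$ containers of $N^{O(1)}$ parts each.

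Guess the container, the number $t=|M|$, and the costs of the $t$ parts. The last two have at most $N(3k)^{N/k}=2^{o(N)}$ possibilities. Let $\mathcal F_i$ consist of the parts in the container that have the $i$th cost, and discard the guess if some family is empty. Lemma~\ref{lem:gadget} with $b=O(\log N)$ gives an instance with $d=\Theta(N)$, height $O(\log d)$ and $d^{O(1)}$ nodes. A positive answer yields a cover whose size is at most the guessed total cost, and the correct guess gives a positive answer.

The total time is $O^*(2^{C_0H(\eta)N+o(N)})$ for an absolute constant $C_0$. For small $\eta$ this is $O^*(2^{N/2})$ for every $c$, which contradicts the conjecture.

(2) We use the standard bitwise encoding of the $\mathrm{W[1]}$-hard Multicolored Clique problem. Let the graph have $k$ classes of at most $N$ vertices. Name the vertices of each class by strings of $\lceil\log N\rceil$ bits, and write $v_r$ for bit $r$ of $v$. The universe consists of the tuples $(i,j,r,x)$, where $i\ne j$ are classes, $r$ is a bit position and $x\in\{0,1\}$.

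There is one family for each class $i$. In it, a vertex $v$ gives the set of all $(i,j,r,v_r)$. There is also one family for each two classes $i<j$. In it, an edge $vv'$ from class $i$ to class $j$ gives the set of all $(i,j,r,1-v_r)$ and $(j,i,r,1-v'_r)$. We may assume that no family is empty. A choice of sets covers the universe exactly when each chosen edge joins the two chosen vertices.

Lemma~\ref{lem:gadget} gives an instance of polynomial size with $d=O(k^2\log N)$. If $\omega(d)\ge k^2$, the assumed algorithm takes polynomial time. Otherwise $d$ is bounded by a computable function of $k$, and so is the factor $2^{d/\omega(d)}$.
\end{proof}

\section{Concluding remarks}

We have shown that the unordered tree edit distance can be computed in subexponential time. Unordered tree inclusion is subexponential in the pattern degree for targets of sublogarithmic height, and under the Log-Set Cover Conjecture this fails at logarithmic height. We have not improved the base $2$ for unrestricted targets.

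The exponent in Theorem~\ref{thm:size} is close to the one known for 3-SAT. The reduction of~\cite{KM} turns a 3-CNF formula with $m$ clauses into trees with $O(m)$ leaves. An $O^*(2^{o(\ell/\sqrt{\log\ell})})$-time algorithm for the edit distance would therefore improve the $2^{O(m/\sqrt{\log m})}$ bound of~\cite{Anthropic,OpenAI}.

Three questions remain. Can unit-cost distance at most $k$ be tested in $O^*(2^{o(k)})$ time? Can the dependence on $W$ be made polylogarithmic, as was recently done for the traveling salesperson problem~\cite{JMNW}? Does Theorem~\ref{thm:height} carry over to the extended tree inclusion problem of~\cite{Mori}, in which the nodes connecting the matched ones are also charged?

\end{document}
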